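# Exceptional graphs for the random walk: linear speed on a path, and all dynamical times at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random sequence of lattice directions induces a walk on every subgraph of $\mathbb Z^d$, blocked steps being ignored. Aru, Groenland, Johnston, Narayanan, Roberts and Scott showed that almost surely this walk is transient on some subgraph of $\mathbb Z^2$. We show that the subgraph can be a monotone path on which the walk escapes at linear speed. We also show that a single subgraph of $\mathbb Z^2$ makes the dynamical random walk transient at all times. This solves three of their four open problems.

## 1. Introduction

A *random word* is a sequence of independent uniform letters from $\{\pm e_1,\dots,\pm e_d\}$. It induces a walk on each subgraph $G\subset\mathbb Z^d$. The walk starts at the origin, takes the step named by the next letter if that edge is in $G$, and otherwise stays put. Time counts all letters, including blocked ones.

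### Previous results

For each fixed $G\subset\mathbb Z^2$ the induced walk is almost surely recurrent. Aru et al. [1, Theorem 1.1] proved that almost surely there is nevertheless a subgraph on which the walk visits every site finitely often and misses infinitely many reachable sites. They report that Balister, Bollobás, Leader and Walters independently found exceptional subgraphs. They also proved that one subgraph can serve countably many independent words [1, Theorem 1.2]. Their graphs are unions of combs, and no escape rate is proved.

In the *dynamical random walk* of Benjamini, Häggström, Peres and Steif [2], each letter is resampled at the rings of its own rate-one Poisson clock. This gives words $w(s)$ for $s\ge0$. On the full lattice there are exceptional times of recurrence for $d=3,4$ [2], and of transience for $d=2$ [5].

The paper [1] asks the following, in the numbering of its arXiv version. We know of no later progress on these questions.

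* **Problem 4.1.** For $d\in\{2,3,4\}$, is there almost surely a subgraph on which $w(s)$ is transient for every $s$? The authors suggest that the answer is no for $d=2$.
* **Problem 4.2.** Is the induced walk almost surely recurrent on every path?
* **Problem 4.3.** What is the supremum of the exponents $\alpha$ for which some subgraph gives escape rate $n^\alpha$? Is linear speed possible, at least in high dimensions?

### New results

A *staircase* is a doubly infinite path $(p_x)_{x\in\mathbb Z}$ with $p_0=0$ and $p_x-p_{x-1}=e_{a_x}$, where $a\in\{1,2\}^{\mathbb Z}$. We write $X_n=x$ when the walk is at $p_x$ at time $n$. Note that $\|p_x\|_1=|x|$.

**Theorem 1.** *For $d\ge2$ and $K\ge1$ there is $v>0$ with the following property. Given $K$ independent random words, almost surely there is a staircase on which each of the $K$ induced walks satisfies $\liminf X_n/n\ge v$.*

**Theorem 2.** *Let $d\ge2$ and $f(n)=o(n)$. Given countably many independent random words, almost surely there is a staircase on which each induced walk satisfies $X_n\ge f(n)$ for all large $n$.*

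**Theorem 3.** *For the dynamical random walk on $\mathbb Z^d$, $d\ge2$, almost surely there is a subgraph of $\mathbb Z^2\subset\mathbb Z^d$ on which the walk induced by $w(s)$ tends to infinity for every $s\ge0$.*

The case $K=1$ of Theorem 1 strengthens [1, Theorem 1.1] and answers Problem 4.2 negatively. It also shows that the answer to Problem 4.3 is $\alpha=1$, attained in every dimension $d\ge2$. Theorem 2 strengthens [1, Theorem 1.2]. Theorem 3 answers Problem 4.1 positively in every dimension, including $d=2$.

Theorem 2 fails for $f(n)=vn$ with $v>0$. Indeed, only $4^n$ staircases can be distinguished in $n$ steps. On each of them, $K$ independent walks all satisfy $X_n\ge vn$ with probability at most $e^{-Kv^2n/2}$, and we may take $K$ large.

We do not resolve the fourth problem of [1], the existence of a universal traversal sequence. See [3] for partial results on it.

Throughout, $c,C$ are positive constants independent of the scale parameters. Our constructions use some auxiliary randomness, which can be fixed afterwards by Fubini's theorem.

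## 2. Linear speed on a staircase

Deleting the letters other than $\pm e_1,\pm e_2$ changes time asymptotically by a constant factor, so in this section we take $d=2$. We use three simple facts.

* On a fixed staircase, $X$ has independent steps $+1,0,-1$ with probabilities $\frac14,\frac12,\frac14$.
* *Monotonicity:* two walks on the same staircase driven by the same word keep their weak order. This holds because a letter moves walks in only one direction, and by at most one step.
* The two letters $e_1e_2$ advance any walk on any staircase by at least one.

Fix $K$ independent words. A *window* is an interval of time. A string $a\in\{1,2\}^L$ *carries $p$ to $q$* in a window if, for each of the $K$ words and each staircase extending $a_1\dots a_L$, the walk that starts the window at $p$ ends it at a position at least $q$. By monotonicity, such statements can be chained. The *density* of $\Omega\subset\{1,2\}^L$ is $2^{-L}|\Omega|$.

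We first show that strings from a large set respond differently to the same word. Repeatedly keeping strings that do well then produces a drift.

**Lemma 4.** *Let $b$ be large, $4b\le L\le8b$, $b^{1.8}\le\tau\le2b^{1.8}$ and $b/2\le x\le L-b/2$. Let $\Omega\subset\{1,2\}^L$ have density at least $\exp(-2b^{1/3})$. Extend each string by $1$'s in both directions. For one random word of length $\tau$, let $D_a$ be the displacement of the walk on $a$ started at $x$. If $a,a'$ are independent and uniform in $\Omega$, then*
$$\mathbb E|D_a-D_{a'}|\ge c\,b^{0.9}/\log^3b .$$

*Proof.* Cut $a$ into pieces of length $\kappa=\lceil3\log_2b\rceil$, ignoring any remainder. Call a piece *shared* if it occurs as a substring of the extended $a'$, which has at most $9b$ distinct substrings of length $\kappa$.

Fix $a'$. If $a$ were uniform in $\{1,2\}^L$, its pieces would be shared independently, each with probability at most $9b^{-2}$. At least $\sqrt b$ of them would then be shared with probability at most $(72/b)^{\sqrt b}$. For $a$ uniform in $\Omega$, this bound is multiplied by at most $\exp(2b^{1/3})$ and remains below $1/2$. It therefore suffices to treat a fixed pair with fewer than $\sqrt b$ shared pieces.

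Let $X,X'$ be the two walks. A *disagreement* is a step at which exactly one of them moves. The process $M=X-X'$ is a martingale with increments in $\{-1,0,1\}$, so $\mathbb EM_\tau^2$ is the expected number of disagreements.

Consider an interval $[u,u+\kappa^2]\subset[\tau/2,\tau]$. With probability at least $c$, the walk $X$ advances by $2\kappa$ during it. With probability $1-o(1)$ we have $0\le X_u\le L-2\kappa$. The probability that $X_u$ is within $2\kappa$ of a shared piece is at most $C\kappa\sqrt b/\sqrt\tau=o(1)$.

So with probability at least $c/2$, the walk $X$ crosses an entire unshared piece during the interval. This forces a disagreement, since otherwise $X'$ would cross an identical substring of $a'$. Summing over disjoint intervals gives $\mathbb EM_\tau^2\ge c\tau/\kappa^2$.

Azuma's inequality gives $\mathbb EM_\tau^4\le C\tau^2$. By Hölder's inequality,
$$\mathbb E|M_\tau|\ge(\mathbb EM_\tau^2)^{3/2}(\mathbb EM_\tau^4)^{-1/2}\ge c\sqrt\tau/\kappa^3.\qquad\square$$

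**Lemma 5.** *Let $b$ be a power of two, large in terms of $K$. Let $4b\le L\le8b$ and $p,q\in[b,L-b]$. Fix a window of length between $b^2$ and $12b^2$, and a set $\Omega\subset\{1,2\}^L$ of density at least $\exp(-b^{1/3})$. With probability at least $1-\exp(-b^{0.01})$, at least $\exp(-b^{1/4})|\Omega|$ strings of $\Omega$ carry $p$ to $q$.*

*Proof.* **One selection step.** Work in the setting of Lemma 4 and put $\rho=\lfloor b^{0.91}\rfloor$. Call a string *tame* if its walk stays within $\rho$ of $x$. The walk on a tame string does not depend on how the string is extended. Each string is tame except with probability $\exp(-cb^{0.02})$.

Let $\Delta$ be the largest integer such that at least $b^{-3}|\Omega|$ tame strings have $D_a=\Delta$, and keep exactly those strings. If there is no such integer, the step *fails* and we set $\Delta=-\rho$. By pigeonhole, failure requires half of $\Omega$ to be non-tame, so it has probability at most $2\exp(-cb^{0.02})$.

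By the maximality of $\Delta$, a uniform $a\in\Omega$ satisfies
$$\mathbb P(D_a>\Delta)\le(2\rho+1)b^{-3}+\exp(-cb^{0.02})\le b^{-2}.$$
Since $|D_a-\Delta|\le3b^{1.8}$, we get $\mathbb E(D_a-\Delta)^+\le1$. As $\mathbb ED_a=0$, it follows that $\mathbb E|D_a-\Delta|\le\mathbb E\Delta+2$. The triangle inequality and Lemma 4 now give
$$\mathbb E\Delta\ge b^{0.89},\qquad\text{while }|\Delta|\le b^{0.91}.\tag{1}$$

**Iteration.** Consider the first word. Split the window into $h$ intervals with lengths in $[b^{1.8},2b^{1.8}]$, so that $b^{0.2}/2\le h\le12b^{0.2}$. Set $x_0=p$. In interval $i$, apply a selection step to the surviving strings, starting from $x_{i-1}$. Call its outcome $\Delta_i$ and set
$$x_i=\min(x_{i-1}+\Delta_i,\ q+b/4).$$
If a step fails or $x_i<b/2$, stop selecting and set all later $\Delta$'s equal to $\rho$.

While selection continues, the density stays above $\exp(-2b^{1/3})$. Hence (1) holds for every $\Delta_i$ conditionally on the past. By monotonicity, every string surviving $i$ steps brings the walk from $p$ to at least $x_i$.

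By Azuma's inequality, except with probability $\exp(-cb^{0.02})$, every sum of $m$ consecutive $\Delta_i$ is at least
$$mb^{0.89}-b^{0.92}\sqrt m\ \ge\ \tfrac12mb^{0.89}-\tfrac12b^{0.95}.$$
Now $x_j$ is the minimum of $p+\sum_{l\le j}\Delta_l$ and the numbers $q+b/4+\sum_{i<l\le j}\Delta_l$ for $1\le i\le j$. So on this event all $x_j$ are at least $b/2$. Moreover $x_h\ge q$, because $hb^{0.89}\ge b^{1.09}/2$.

Apply the same procedure to the survivors using the second word, which is independent of them, and continue through all $K$ words. The surviving proportion is always at least $b^{-3hK}\ge\exp(-b^{1/4})$, so the density hypothesis remains valid. Adding the failure probabilities proves the lemma. $\square$

### Proof of Theorem 1

Extend the words to negative times by independent letters. Write $u\prec t$ if some string, of length $L\ge1$, carries $0$ to $L$ in the window from $u$ to $t$. We will find a $\prec$-chain of positive density.

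Let $b_0$ be a large power of two, and put
$$b_j=2^jb_0,\qquad T_j=2b_0+\sum_{i<j}b_i^2\le b_j^2 .$$
A *$j$-block* is a string of length $2b_j$. A set of $j$-blocks is *large* if its density is at least $\exp(-b_j^{1/4})$. A window *links* a block $a$ to a block $a'$ if the concatenation $aa'$ carries the midpoint of $a$ to the midpoint of $a'$.

For a time $u$, let $\Phi_0(u)$ and $\Psi_0(u)$ consist of all $0$-blocks, and define recursively:

* $\Phi_{j+1}(u)$ is the set of $(j+1)$-blocks to which the window $[u+T_j,u+T_{j+1})$ links some member of $\Phi_j(u)$.
* $\Psi_{j+1}(u)$ is the set of $(j+1)$-blocks that the window $[u-T_{j+1},u-T_j)$ links to some member of $\Psi_j(u)$.

Let $F(u)$ be the event that all $\Phi_j(u)$ are large and each word reads $(e_1e_2)^{b_0}$ on $[u,u+2b_0)$. Let $B(u)$ be the event that all $\Psi_j(u)$ are large and each word reads $(e_1e_2)^{b_0}$ on $[u-2b_0,u)$.

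Given that $\Phi_j(u)$ is large, apply Lemma 5 with $b=b_j$ to $\Phi_j(u)\times\{1,2\}^{2b_{j+1}}$, and project onto the second factor. This shows that $\Phi_{j+1}(u)$ is large except with conditional probability $\exp(-b_j^{0.01})$. Hence $\mathbb P(F(u))>0$, and in the same way $\mathbb P(B(u))>0$. The events $F(u)$ and $B(u)$ use disjoint letters and are independent.

For $t-u$ large, choose $j$ with $3b_j^2\le t-u<12b_j^2$. The window $[u+T_j,t-T_j)$ has length in $[b_j^2,12b_j^2]$, and its letters are independent of $\Phi_j(u)$ and $\Psi_j(t)$. If both sets are large, Lemma 5 shows that this window links a member of the first to a member of the second, except with probability $\exp(-b_j^{0.01})$.

On $F(u)\cap B(t)$, such a link gives a linked sequence of blocks with indices $0,1,\dots,j,j,\dots,1,0$. The two runs $(e_1e_2)^{b_0}$ cross the first and last half-blocks, so the concatenation witnesses $u\prec t$. The failure probabilities are summable in $t$. By the Borel–Cantelli lemma, almost surely:
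$$\text{if }F(u)\text{ holds, then }u\prec t\text{ for all large }t\text{ at which }B(t)\text{ holds.}\tag{2}$$

Consequently, for some fixed integer $R\ge1$, the event
$$V(u)=F(u)\cap B(u)\cap\{u\prec t\text{ for every }t\ge u+R\text{ at which }B(t)\text{ holds}\}$$
has positive probability. By the ergodic theorem, the set $A=\{u\in R\mathbb N:V(u)\text{ holds}\}$ almost surely has density $v=\mathbb P(V(0))/R>0$. Its elements satisfy $t_1\prec t_2\prec\cdots$.

Lay the witnessing strings end to end, starting at position $-t_1$, and complete the staircase arbitrarily. Every walk has $X_{t_1}\ge-t_1$, so monotonicity gives $X_{t_m}\ge-t_1+m-1$. Since $t_m/m\to1/v$, and hence $t_{m+1}-t_m=o(m)$, we obtain $\liminf X_n/n\ge v$. $\square$

### Proof of Theorem 2

We may assume that $f$ is nondecreasing. It suffices to succeed with probability $1-\eta$ for each $\eta>0$. We use only staircases with $a_x=1$ for $x\le0$, and deterministic integers $N_K$ chosen below.

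For one word, consider the minimum of $X_t$ over all these staircases. While it is negative, this minimum moves as a lazy simple random walk. So it is nonnegative infinitely often, and a run of pairs $e_1e_2$ eventually takes it above any given value. Let $\theta_K$ be the first time that the minimum for word $K$ reaches $4N_K$. Shift word $K$ by the stopping time $\theta_K$. The shifted words are again independent random words, and from now on we use shifted time.

Write $\prec_K,F_K,B_K,R_K,A_K,v_K$ for the objects of the previous proof, applied to the first $K$ shifted words. Let $B_0$ be the sure event, and omit other conditions with index $0$. Let $u_K$ be the first time $u\ge N_K$ at which $B_{K-1}(u)\cap F_K(u)$ holds. This is finite by ergodicity.

By (2), there is a least integer $Q_K$ such that $u_K<N_K+Q_K$ and $u_K\prec_Kt$ whenever $t\ge N_K+Q_K$ and $B_K(t)$ holds. By stationarity, the law of $Q_K$ does not depend on the $N$'s.

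Put $\gamma_K=\min(v_{K-1},v_K)/100$. Choose $N_K\ge4N_{K-1}$ so large that $f(2n)\le\gamma_Kn$ for $n\ge N_K$, and so that the following hold with probability at least $1-\eta2^{-K}$:

* $Q_K,R_{K-1},R_K\le\gamma_KN_K$;
* $\big||A_j\cap[0,m]|-v_jm\big|\le\gamma_K^2m$ for $j\in\{K-1,K\}$ and all $m\ge N_K/2$.

Assume that these hold for every $K$. Form a chain by listing, for $K=1,2,\dots$, the time $u_K$ followed by the elements of $A_K\cap[N_K+Q_K,N_{K+1}-R_K]$. From $u_K$ to $u_{K+1}$, consecutive terms are related by $\prec_K$. Lay the witnessing strings end to end from position $0$.

The strings used before time $u_K$ have total length at most $u_K\le2N_K$. At that time, walk $K$ is at a position at least $4N_K-u_K\ge2N_K$. By monotonicity, it is therefore carried across all later strings.

Let $K\ge2$ and $N_K\le n<N_{K+1}$. Remove from $[n/2,n]$ the intervals $[N_K-R_{K-1},N_K+Q_K]$ and $[n-R_K,n]$, whose total length is at most $3\gamma_Kn$. At most two intervals remain, and on each the chain coincides with $A_{K-1}$ or $A_K$. By the counting estimate, the chain has at least $40\gamma_Kn$ terms in $[n/2,n]$ and at least one in $[n-5\gamma_Kn,n]$.

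Hence walks $1,\dots,K-1$ are at positions at least $\gamma_Kn\ge f(2n)$ at time $n$. Undoing the finite shifts proves the theorem. $\square$

## 3. One graph for all dynamical times

As in [1], we build a sequence of regions with few connections between them, and place the connections by looking at the words. The difficulty is that there are far more words than we can afford connections. We therefore shape each region so that correlated words tend to reach exactly the same exit. One connection can then serve many values of $s$.

Set $\delta=10^{-3}$. We choose an integer $k\ge100$ large in terms of $d$, then $\varepsilon>0$ small, then an integer $i_0$ large. Unless stated otherwise, constants may depend on these choices.

For a word, let $S_t$ be the first coordinate of the sum of its first $t$ letters. Primes refer to a second word. Two words are *close* if they are distributed as $w(s),w(s')$ with $\varepsilon/2\le|s-s'|\le\varepsilon$. We use the following standard facts.

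* **(F1)** For integers $0\le a\le\sqrt N$, we have $\mathbb P(\min_{t\le N}S_t\ge-a)\asymp(a+1)/\sqrt N$.
* **(F2)** For any $w(s),w(s')$, an event increasing in the increments of $S$ and an event increasing in the increments of $S'$ are nonnegatively correlated. To see this, condition on which letters are resampled and apply Harris's inequality [4] for increasing functions of independent variables.
* **(F3)** For close words, $\mathbb P(\max_{t\le N}|S_t-S_t'|\ge z)\le4\varepsilon N/z^2$, by Kolmogorov's inequality.

### 3.1 Rooms and corridors

*Room $j$* has columns $x=0,\dots,4k^j$, numbered from right to left, and rows $y=0,\dots,k^j-1$. All its horizontal edges are present. An *$i$-band* is a set of rows $\{qk^i,\dots,(q+1)k^i-1\}$.

For $1\le i\le j$, *zone $i$* consists of the columns $2k^i<x\le4k^i$. In zone $i$, a vertical edge is present exactly when its ends lie in the same $i$-band. There are no other vertical edges. In particular, a walk cannot change its $i$-band while $x\le2k^{i+1}$.

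Place rooms $1,2,\dots$ from left to right, with their rows aligned and the origin in room $1$. Leave horizontal distance $\lceil k^{1.1j}\rceil$ between rooms $j$ and $j+1$. Choose a nonempty set of rows of room $j$, called its *doors*. In each door row, join room $j$ to room $j+1$ by a horizontal path, called a *corridor*.

We call the resulting connected graph a *chain of rooms*. The coordinate $x$ of a room extends into its corridors and is negative in the outgoing ones.

**Lemma 6.** *The transition probabilities in any chain of rooms satisfy $P^t(u,v)\le C/\sqrt t$. Moreover, let $A$ be a set of corridor endpoints in room $j$, and let $2\le\tau\le k^{3j}$. From any starting point, the probability that within $\tau$ steps the walk moves from a vertex of $A$ to depth $z$ in its corridor is at most $C|A|\tau^{1/3}/z$.*

*Proof.* The kernel $P$ is symmetric. Put $\gamma=1-1/\tau$ and $g(u)=\sum_t\gamma^tP^t(u,v)$. Then $\sum_ug(u)=\tau$, and
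$$g(v)=\langle g,(I-\gamma P)g\rangle\ge\frac1{4d}\sum_{\text{edges }uu'}(g(u)-g(u'))^2 .$$
Suppose that $V$ vertices lie within distance $R$ of $v$. One of them has $g(u)\le\tau/V$, and Cauchy–Schwarz along a path gives $(g(v)-g(u))^2\le4dRg(v)$. Hence $g(v)\le C(\tau/V+R)$. The expected number of visits to $v$ in $\tau$ steps, from any starting point, is at most $Cg(v)$.

We may always take $V=R=\lceil\sqrt\tau\rceil$. Since $P^{2t}(v,v)$ is nonincreasing in $t$, it is at most $C/\sqrt t$. The first assertion follows by Cauchy–Schwarz.

Now let $v\in A$, and choose $W=k^i\le\tau^{1/3}<kW$. There are at least $W^2$ vertices within distance $5W$ of $v$. This is trivial for $i=0$. Otherwise, use zone $i$ if $v$ is on the right wall, and zone $j$ if it is on the left wall. So $v$ is visited at most $C\tau^{1/3}$ times in expectation. By gambler's ruin, each visit starts an excursion of depth $z$ with probability at most $1/z$. $\square$

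### 3.2 Close words stay together

**Lemma 7.** *For close words and integers $a\ge0$ and $N\ge(a+1)^2$, the probability that both $S$ and $S'$ stay at least $-a$ on $[0,N]$ and end at least $\sqrt N$ is at least $c\big((a+1)/\sqrt N\big)^{1+\delta}$.*

*Proof.* Let $N_i=\lceil Nk^{-2i}\rceil$, and let $n_0$ be large in terms of $k$. Let $I$ be the largest index with $N_I\ge n_0(a+1)^2$, or $I=0$ if there is none. Then $N_I\le C(a+1)^2$ and $k^I\le\sqrt N/(a+1)$.

With $N_I$ in place of $N$, the required event has probability at least $c$. For one word, this follows from Donsker's theorem when $a$ is large, and by using only the letter $e_1$ when $a$ is bounded. For both words, use (F2).

Now pass from time $n=N_i$ to $n'=N_{i-1}$. Require the displacement of $S$ from time $n$ to stay at least $-\sqrt n/2$ and to end at least $\sqrt{n'}$. By Donsker's theorem and the reflection principle, this has probability at least $2c_0/k$, where $c_0$ depends only on $d$. By (F3), the displacement of $S'$ stays within $\sqrt n/2$ of that of $S$, except with probability $16\varepsilon k^2\le c_0/k$.

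So with probability at least $c_0/k\ge k^{-1-\delta}$, both walks pass from height at least $\sqrt n$ to height at least $\sqrt{n'}$ and stay nonnegative. Multiply these $I$ bounds. $\square$

*Model room $J$* is room $J$ without doors, with its rows extended infinitely to the left by horizontal edges. Given $W=k^i$ and a digit $q\in\{0,\dots,k-1\}$, say that a walk *descends* if, after $3W^2$ steps, it has $|x|\le5W/k$ and lies in the $q$th $(i-1)$-band of its initial $i$-band.

**Lemma 8.** *Let $i_0<i\le J$, and fix $q$. A walk $(X,Y)$ in model room $J$, started with $X\le5W$, descends with probability at least $k^{-2-\delta}$.*

*Let $(X',Y')$ be a walk in a chain of rooms. Suppose it starts in room $j\ge i$ or one of its corridors, with $|X'|\le5W$, in an $i$-band containing at most $W^{1/10}$ doors of room $j$. If the two words are close, then both walks descend with probability at least $k^{-2-\delta}$.*

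*Proof.* **The model walk.** We have $X_t=\max(X_0,\max_{u\le t}S_u)-S_t$. Let $E$ be the following event.

(a) On $[0,W^2]$, the process $S$ stays within $W/10$ of the piecewise linear function with values $0,-6W,6W,3W$ at times $0,W^2/3,2W^2/3,W^2$. This forces $X_{W^2}\in[2.7W,3.2W]$.

(b) On $[W^2,2W^2]$, the column $X$ stays in $[W/2,3.9W]$ and ends at most $1.5W$. The row $Y$ visits both extreme rows of its $i$-band, and ends in the middle third of the target $(i-1)$-band.

(c) On $[2W^2,3W^2]$, the column $X$ stays at most $1.9W$ and ends at most $W/k$.

On $E$ the walk descends. In the following estimate of $\mathbb P(E)$, constants depend only on $d$, provided $W$ is large in terms of $k$.

By Donsker's theorem, (a) has probability at least $c$. Also (c) has conditional probability at least $c/k$. Indeed, Brownian motion reflected at $0$ and killed at $1.9$ has density bounded below near $0$, uniformly over starting points in $[0,1.5]$.

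For (b), with probability at least $c$ the column behaves as required and at least $W^2/10$ letters other than $\pm e_1$ are read in zone $i$. Given such an $S$, the row makes between $W^2/10$ and $W^2$ steps of a possibly lazy simple random walk on $W$ sites, with blocked steps at the ends. The first half of these steps visits both ends with probability at least $c$. By the local central limit theorem and folding, the second half ends at any given site with probability at least $c/W$. So (b) has conditional probability at least $c/k$.

Thus $\mathbb P(E)\ge2c_1/k^2$, with $c_1$ depending only on $d$. Choose $k$ so that $c_1\ge k^{-\delta}$.

**Comparing columns.** Let $0<\eta<1/100$. Exclude two events:

* $|S-S'|$ exceeds $\eta W$ by time $3W^2$;
* the second walk enters an outgoing corridor of its $i$-band from the room and reaches depth $\eta W$ by time $3W^2$.

By (F3) and Lemma 6, their total probability is at most $12\varepsilon/\eta^2+o(1)$ as $W\to\infty$.

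Work on the rest of $E$, and put $\tilde X_t=\max(5W,\max_{u\le t}S_u')-S_t'$. Comparing step by step gives $X'\le\tilde X\le13W$. Before it first visits the room, the second walk follows $S'$ along a corridor. Corridors are much longer than $W$, so it stays in its $i$-band and reaches no other room.

By the time $S'$ reaches $-5W$, the second walk has had $X'\ge0$, and from then on $X'\ge-\eta W$. At the later time when $S'$ attains its maximum over $[0,W^2]$, we have $\tilde X=0$. After that time $\tilde X<4W$, so leftward steps are never blocked and the inequality $X'\ge\tilde X-\eta W$ persists. Since $|\tilde X-X|\le2\eta W$ from time $W^2$ on, we obtain
$$|X'-X|\le3\eta W\quad\text{on }[W^2,3W^2].\tag{3}$$

**Comparing rows.** Let $U$ be the sum of the second coordinates of the letters that the first walk reads in zone $i$, counted from time $W^2$. Define $U'$ similarly. Stop the martingale $U-U'$ at time $2W^2$, or earlier if (3) fails.

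An increment of this martingale is nonzero only if the two letters differ, or $X$ is within $3\eta W+1$ of $2W$ or $4W$. For $t\ge W^2$ we have $\mathbb P(X_t=x)\le C/W$, so the variance is at most $C(\varepsilon+\eta)W^2$. By Doob's inequality, the oscillation of $U-U'$ is at most $W/(4k)$, except with probability $Ck^2(\varepsilon+\eta)$.

Measure rows relative to the respective $i$-bands. During (b), $Y$ and $Y'$ follow $U$ and $U'$, except for steps blocked at the ends of the band. While $Y>Y'$, blocking can only reduce $Y-Y'$. When $Y$ is at the bottom, $Y\le Y'$. So from then on, $Y-Y'$ is at most $2$ plus the oscillation of $U-U'$. The visit to the top gives the opposite bound.

At time $2W^2$ we therefore have $|Y-Y'|\le2+W/(4k)$, and both walks are in their target bands. By (c) and (3), both descend. Choosing $\eta$, then $\varepsilon$, then $i_0$, we make the total excluded probability at most $c_1/k^2$. $\square$

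### 3.3 Choosing the doors

Let $r=10^7$. We divide the letter positions into consecutive *epochs*. Epoch $n$ consists of *stages* with indices $m=n,n+1,\dots,2n$. For a stage of index $m$, put
$$H=k^{m+r},\qquad \ell=\lceil H^{1.1}\rceil .$$
The stage consists of $\lceil H^{0.11}\rceil$ *rounds*. Each round has phases $0,1,2$, of lengths $\ell^2$, $12H^2$ and $\ell^2$. Time and $S$ restart from $0$ in each phase.

The rounds of the stage are assigned *reference times* $s_0$, cycling through $(\varepsilon/2)\mathbb Z\cap[0,m+1]$. The following two definitions use the reference word $w(s_0)$.

**The row of a round.** During phase 1, run a walk $(X,Y)$ in model room $m+r$, starting at $X=0$ in an independent uniform row. Call $t\in(4H^2,8H^2]$ a *rising time* if $S_u\le S_t\le S_{u'}$ whenever $0\le u\le t\le u'\le12H^2$. Choose a rising time $t^*$ uniformly, with $t^*=0$ if there is none. The *row* of the round is $Y_{t^*}$.

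**Active rounds.** A round is *active* if $S\ge-H$ throughout phase 2, except that the last round of a stage is never active. By (F1), any other round is active with probability $\asymp H^{-0.1}$.

An active round with row $y$ opens the door $y\bmod k^j$ in every room $j$ with $|j-m|\le r$. We also open door $0$ in every room. This defines our graph $G$.

Given $S$, the process $Y$ has symmetric transition matrices, so each $Y_t$ is uniform given $S$. In particular, the row of a round is uniform.

Let $M$ be the number of rising times. We bound its second moment as is usual for points of increase (compare [6]). If $t$ and $t+g$ are both rising, apply (F1), forwards or backwards, on four disjoint intervals: before $t$, the two halves of the gap, and after $t+g$. This bounds the probability by $C/(H^2g)$. A single time is rising with probability at most $C/H^2$. Therefore
$$\mathbb EM^2\le C\log H.\tag{4}$$

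Almost surely, the following hold for all large $m$ and $j$.

* **(P1)** Every stage of index $m$ has at most $H^{0.011}$ active rounds, and at least $H^{0.009}$ active rounds with each reference time.
* **(P2)** Room $j$ has at most $k^{0.015j}$ doors, and each of its $i$-bands contains at most $k^{i/10}$ doors.

Property (P1) follows from Chernoff's bound. Only $O(j)$ stages open doors in room $j$, which gives the first part of (P2). Given which rounds are active, their rows are independent and uniform. So, when (P1) holds, two doors share a $\lfloor j/2\rfloor$-band with probability at most $k^{0.03j-j/2}$, which is summable. For larger bands, the bound on the total number of doors suffices.

Let $\mathbf P$ denote probability conditioned on the set of active rounds and on their rows, and assume (P1) and (P2). Under $\mathbf P$ the graph $G$ is fixed and the rounds are independent. Their laws are as follows.

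* An inactive round has density at most $2$ with respect to the original law.
* An active round has independent phases. Phase 0 is unconditioned. Phase 1 is conditioned on its row, an event of probability $1/H$. Phase 2 is conditioned on activity.

Below, $\mathbb P$, $\mathbb E$ and the word "unconditioned" refer to fresh letters driving a walk on this fixed graph.

### 3.4 One stage

Fix a stage of large index $m$ and a time $s\in[0,m]$. We follow the walk on $G$ driven by $w(s)$, whose horizontal sums we denote by $S'$. All estimates are uniform in $s$ and in the past of this walk.

Call room $j$ *relevant* if $|j-m|\le r$. Corridors adjacent to relevant rooms have length $\asymp\ell$. The *level* of a vertex is the largest $j\le m+r$ such that the vertex is not more than $H^{0.9}$ to the left of room $j$.

An *escape* is a passage from a relevant room to depth $H^{0.9}$ in an adjacent corridor. By Lemma 6 and (P2),
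$$\mathbb P(\text{an escape occurs in a given round})\le CH^{0.015+2.2/3-0.9}\le H^{-0.15}.\tag{5}$$

A round is a *slip* if, for some relevant $j$, the walk starts the round at level at least $j$ or visits room $j$ during it, but ends it at level below $j$.

**Lemma 9.** *Under $\mathbf P$, an inactive round is a slip with probability at most $CH^{-0.15}$, and an active round with probability at most $CH^{-0.05}$.*

*Proof.* It suffices to treat one relevant $j$. A walk at distance $a\le2H^{1.01}$ to the left of room $j$ reaches that room within $\ell^2$ steps if, within that time, $S'$ reaches $a$ before falling to $-c\ell$. This is an increasing event. By gambler's ruin and (F1), its unconditioned probability is at least $1-Ca/\ell$.

Once the walk is in or to the right of room $j$, it needs an escape to get below level $j$. Taking $a\le H^{0.9}$ and using (5) proves the bound for inactive rounds. It gives the same bound for a slip within phase 0 of an active round.

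In phase 1 of an active round, the oscillation of $S'$ is at most $H^{1.01}$, except with $\mathbf P$-probability $CH\exp(-cH^{0.02})$. So a walk that starts this phase at level at least $j$, or visits room $j$ during it, ends it at most $2H^{1.01}$ to the left of room $j$.

In phase 2, conditioning on activity cannot reduce the probability of the increasing event above, by (F2). So a walk to the left of room $j$ returns to it except with probability $CH^{-0.09}$. Finally, by (5), an escape in phase 2 has conditional probability at most $CH^{0.1-0.15}$. $\square$

Call an active round *helpful* if its reference time lies in $[s+\varepsilon/2,s+\varepsilon]$. By (P1), there are at least $H^{0.009}$ helpful rounds.

**Lemma 10.** *If the walk starts a helpful round at level $j\in[m-r,m+r)$, then it visits room $j+1$ during the round with $\mathbf P$-probability at least $H^{-0.005}$.*

*Proof.* **Phase 0.** With probability at least $c$, the walk visits room $j$ or $j+1$ within $\ell^2$ steps and makes no escape. At the cost of a constant factor, we may therefore assume that it starts phase 1 within $H^{0.9}$ of room $j$.

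**Phase 1.** Let $y$ be the row of this round. For now, use the unconditioned law. Let $M_y$ count the rising times $t$ such that

* the model walk has $Y_t=y$;
* our walk is at the vertex $(0,\,y\bmod k^j)$ of room $j$ at time $t$;
* afterwards $S'$ stays at least $S_t'$, and ends the phase at least $S_t'+2H$.

Fix $t\in(4H^2,8H^2]$, and put
$$t_0=t-15k^{i_0}-\sum_{i_0<i\le m+r}3k^{2i}\ \ge0 .$$
With probability at least $c$ we have $X_{t_0}\le5H$. Apply the first part of Lemma 8 for $i=m+r,\dots,j+1$, using the base-$k$ digits of $y$. There are at most $2r$ such steps, so the probability is still at least $c$. Meanwhile our walk stays within $k^j$ of room $j$ with probability $1-o(1)$, by gambler's ruin and (5).

Next apply the second part of Lemma 8 for $i=j,\dots,i_0+1$, as (P2) permits. These steps all succeed with probability at least $H^{-2-\delta}$.

Both walks are now within distance $15k^{i_0}$ of their target vertices in column $0$. Every pair of letters has probability at least $c\varepsilon$, and a walk in column $0$ can wait by reading vertical letters. So with conditional probability at least $c$, both are at their targets at time $t$. In particular $X_t=0$, so $S_t$ is a running maximum.

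Finally apply Lemma 7, with $a=0$, to the rest of the phase. Summing over $t$ gives
$$\mathbb EM_y\ge cH^2\cdot H^{-2-\delta}\cdot H^{-1-\delta}=cH^{-1-2\delta}.$$
Since each $Y_t$ is uniform given $S$, (4) gives $\mathbb E[MM_y]\le CH^{-1}\log H$. By Cauchy–Schwarz,
$$\mathbb P(t^*\text{ is counted by }M_y)=\mathbb E\Big[\frac{M_y}{M};\,M>0\Big]\ge\frac{(\mathbb EM_y)^2}{\mathbb E[MM_y]}\ge\frac{cH^{-1-4\delta}}{\log H}.$$

This event implies that the row is $y$. Hence its $\mathbf P$-probability is at least $cH^{-4\delta}/\log H$. The door $y\bmod k^j$ is open, so on this event our walk either visits room $j+1$ or ends phase 1 at depth at least $2H$ in a corridor leading to it.

**Phase 2.** Apply Lemma 7 with $a=H$ and $N=\ell^2$, and divide by the probability of activity. With $\mathbf P$-probability at least $cH^{-\delta/10}$, the process $S'$ stays at least $-H$ and reaches $\ell$. The walk then reaches room $j+1$.

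For large $m$, the product of the three bounds exceeds $H^{-5\delta}$. $\square$

**Proposition 11.** *Suppose the walk starts the stage in or to the right of room $m$. With $\mathbf P$-probability at least $1-H^{-100}$, it never goes to the left of room $m-r$ during the stage, and it ends the stage in or to the right of room $m+1$.*

*Proof.* We discard three unlikely events.

First, the bounds of Lemma 9, summed over all rounds, total at most $CH^{0.11-0.15}+CH^{0.011-0.05}\le H^{-0.03}$. So there are fewer than $4000$ slips, except with probability $H^{-120}$.

Second, by (5) and the strong Markov property, a round contains $1000$ escapes with unconditioned probability at most $H^{-150}$. Conditioning costs a factor at most $CH^{1.1}$. So no round contains $1000$ escapes, except with probability $H^{-140}$.

Third, call a helpful round *successful* if its initial level $j$ lies outside $[m-r,m+r)$, or if the walk visits room $j+1$ during it. By Lemma 10 and Chernoff's bound, at least $3r$ rounds are successful, except with probability $\exp(-cH^{0.004})$.

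Outside these events, the level falls by at most $1000$ within any round, since a larger fall through relevant rooms needs $1000$ escapes. It falls from the start of a round to its end only in a slip. So the total loss over all rounds is at most $4\cdot10^6$, and the level always exceeds $m-r$.

Each successful round that starts below level $m+r$ and is not a slip raises the level. The level cannot exceed $m+r$, and $3r-4000-4\cdot10^6>r$. Hence some round starts at level $m+r$. The final level is therefore at least $m+r-4\cdot10^6\ge m+2$. $\square$

### 3.5 Proof of Theorem 3

For $s\le n$, call $s$ *$n$-bad* if the walk driven by $w(s)$ does either of the following.

1. It starts epoch $n$ in or to the right of room $n$, but goes to the left of room $n-r$ during that epoch, or ends it to the left of room $n+1$.
2. For each $n'=n,\dots,n+999$, it ends epoch $n'$ to the left of room $n'+1$.

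For fixed $s$ and large $n$, Proposition 11 bounds the $\mathbf P$-probability of the first event by $(n+1)k^{-100n}$.

The last round of epoch $n$ is unconditioned and has at least $k^{4.4n}$ steps. By (P2), there are at most $Ck^{2n}$ vertices to the left of room $n+1$. So by Lemma 6, whatever its past, the walk ends epoch $n$ among these vertices with probability at most $Ck^{2n-2.2n}\le k^{-n/10}$. The second event therefore has probability at most $k^{-100n}$.

By the Borel–Cantelli lemma, almost surely for all large $n$, no point of the grid $\Gamma_n=k^{-20n}\mathbb Z\cap[0,n]$ is $n$-bad. This holds for almost every value of the conditioning data, and hence almost surely under the original law.

For large $n$, being $n$-bad depends only on $G$ and the first $k^{6n}$ letters of $w(s)$. The probability that two rings of these letters' clocks in $[0,n]$ fall within $k^{-20n}$ of each other is at most $nk^{-8n}$, which is summable. So almost surely, for all large $n$ and every $s\le n-1$, the word $w(s)$ agrees in its first $k^{6n}$ letters with $w(s')$ for some $s'\in\Gamma_n$.

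Thus, almost surely, every $s\ge0$ is $n$-bad for only finitely many $n$. Fix any $s$. Since the second event eventually fails, the walk starts epoch $n$ in or to the right of room $n$ for arbitrarily large $n$. Since the first event eventually fails, induction shows that it does so for all large $n$, and that during epoch $n$ it never goes to the left of room $n-r$. The walk therefore tends to infinity. $\square$

## References

[1] J. Aru, C. Groenland, T. Johnston, B. Narayanan, A. Roberts and A. Scott, *Exceptional graphs for the random walk*, Ann. Inst. Henri Poincaré Probab. Stat. 56 (2020), 2017–2027. arXiv:1805.06277.

[2] I. Benjamini, O. Häggström, Y. Peres and J. E. Steif, *Which properties of a random sequence are dynamically sensitive?*, Ann. Probab. 31 (2003), 1–34.

[3] S. David and M. Tiba, *Solvability of mazes by blind robots*, arXiv:1804.05439.

[4] T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960), 13–20.

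[5] C. Hoffman, *Recurrence of simple random walk on $\mathbb Z^2$ is dynamically sensitive*, ALEA 1 (2006), 35–45.

[6] Y. Peres, *Points of increase for random walks*, Israel J. Math. 95 (1996), 341–347.
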